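# Linear divergence of random Gromov monsters via shortest cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gruber and Sisto proved that random Gromov monsters have linear divergence along the sequence of girths of their defining expanders. We give a short proof. Before looking at the labels, we fix exponentially many isometrically embedded cycles in each graph. One probability estimate shows that these cycles supply all the required detours. Neither expansion nor regularity is used, so the theorem holds without these hypotheses.

## 1. Introduction

### Notation

Fix a finite set $S$ and put $m=2|S|$. All groups come with $S$ as a generating set, and all quotient maps respect $S$. Words are over $S\sqcup S^{-1}$ and need not be reduced. We write $|w|_P$ for the word length of the element that $w$ represents in the group $P$, and $d_P$ for the metric of its Cayley graph.

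The *random labelling* of a graph $\Gamma$ gives each edge an independent uniform letter, which is inverted when the edge is reversed. The group $P/\Gamma$ is the quotient of $P$ by the labels of all closed paths in $\Gamma$. If $\Gamma$ is connected and $Q$ is a quotient of $P/\Gamma$, there is a label-preserving map $f\colon\Gamma\to\operatorname{Cay}(Q,S)$. It is unique up to translation.

For points $a,b,c$ of $\operatorname{Cay}(Q,S)$ put $r=d_Q(c,\{a,b\})$. Let $\operatorname{div}(a,b,c)$ be the infimal length of a path from $a$ to $b$ avoiding the ball of radius $r/2-2$ about $c$. The *divergence* of $Q$ [DMS] is
$$\operatorname{Div}_Q(s)=\sup\{\operatorname{div}(a,b,c): d_Q(a,b)\le s\}.$$

A *$(d,C)$-sequence* is a sequence $(\Theta_n)$ of finite connected graphs with all degrees in $[3,d]$, with $|\Theta_n|\to\infty$, and with $\operatorname{diam}\Theta_n\le C\operatorname{girth}\Theta_n$. Its girths necessarily tend to infinity. We write $\Theta^{(j)}$ for the graph obtained by subdividing each edge of $\Theta$ into $j$ edges.

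### The theorem

**Theorem 1.** *Let $G$ be a non-elementary torsion-free hyperbolic group generated by $S$, and let $C>0$. There is $\gamma=\gamma(G,S,C)>0$ such that, for all $d\ge3$ and $\eta>0$, there is $j_0=j_0(G,S,C,d,\eta)$ with the following property.*

*Let $j\ge j_0$, let $(\Theta_n)$ be a $(d,C)$-sequence, and let $p\in(0,1)$. Then there are $\varepsilon=\varepsilon(G,S,C,d,j)>0$ and a subsequence $\Sigma$ of $(\Theta_n^{(j)})$ such that, with probability at least $p$, the random labelling of $\Sigma$ satisfies the following. For every subsequence $\Omega=(\Omega_n)_{n\in\mathbb N}$ of $\Sigma$ and every $n$, writing $Q=G/\Omega$ and $g_n=\operatorname{girth}\Omega_n$:*

*(i) $\operatorname{Div}_Q(\varepsilon g_n)\le(2C+3)\,g_n$.*

*(ii) $d_Q(f(x),f(y))\ge\gamma\,(d_{\Omega_n}(x,y)-\eta g_n)$ for every label-preserving map $f\colon\Omega_n\to\operatorname{Cay}(Q,S)$ and all vertices $x,y$ of $\Omega_n$.*

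The function $\operatorname{Div}_Q$ is non-decreasing and satisfies $\operatorname{Div}_Q(s)\ge s$. So (i) shows that it is equivalent to a linear function on the sequence $(\lfloor\varepsilon g_n\rfloor)$, which is equivalent to $(g_n)$.

### Previous results

The construction of these groups, including conclusion (ii), is due to Gromov [Gr]. Details were given by Arzhantseva and Delzant [AD] and by Coulon [Co].

Gruber and Sisto [GS, Theorem 3.1] proved linear divergence along the girths when $(\Theta_n)$ is a $d$-regular expander with bounded ratio of diameter to girth. Such expanders are $(d,C)$-sequences, so Theorem 1 contains their theorem. (Remark 5 explains two corrections to its printed statement.) I know of no other proof of it. For general $(d,C)$-sequences, Gruber, Sisto and Tessera [GST] proved that the groups almost surely have no non-elementary action on a hyperbolic space.

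### What is new

The proof in [GS] first finds a prescribed word in the graph, and then builds a detour around the place where it was found. This takes three separate arguments:

1. The word is found using a theorem on paths of linear length in expanders (Lemma 3.5 there).
2. A detour in the graph is built by growing balls around an obstacle. This uses a bound on the Cheeger constants of subdivisions (Lemmas 2.1 and 3.8).
3. The word is joined to the detour by a further probabilistic argument, with branching families of paths for every triple of vertices (Lemma 3.10).

We reverse the order and choose the detours first. A shortest cycle through a vertex is isometrically embedded, so it is already a detour around that vertex. It remains to see that one of our cycles has a suitable label near its base vertex, and this is a matter of independent trials. The three arguments above, and the expander theory behind them, are no longer needed. We also get the explicit bound in (i) and drop the hypotheses of expansion and regularity.

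We keep two ideas from [GS]: reading geodesics of the group inside the graph, and using the spectral radius to keep a random walk out of a small ball. Step 4 below is a standard reduction that also appears there.

The new argument is Section 3. Sections 2 and 4 are the usual construction of the groups. No result of [GS] is used. The appendix derives the known inductive step of the construction from Coulon's deterministic small cancellation theorem, on which [GS] also relies. A reader who accepts Gromov's construction can skip it.

## 2. Background on Gromov's construction

We use two elementary facts.

- In a graph of degree at most $k$, a ball of radius $s$ has at most $(k+1)^s$ vertices.
- A quotient map $P\to Q$ that is injective on the ball of radius $s$ about $1$ preserves word length on that ball. Otherwise a shorter word for the image would give a second preimage in the ball.

For $\kappa\in(0,1)$, consider the following condition on a group $P$.

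> **(K)** For all $s\ge0$ and $x\in P$, a uniform random word of length $s$ represents $x$ with probability at most $\kappa^s$.

As in [Gr, AD], property (T) makes this condition uniform.

**Lemma 2.** *The group $G$ has a non-elementary torsion-free hyperbolic quotient $G^*$ with the following property. For some $\kappa\in(0,1)$, every group that maps onto an infinite quotient of $G^*$ satisfies (K).*

*Proof.* Any two non-elementary torsion-free hyperbolic groups have a common quotient of the same kind [Ol, Theorem 2]. Apply this to $G$ and a torsion-free cocompact lattice in $\mathrm{Sp}(2,1)$. The resulting quotient $G^*$ has property (T).

Let $\mathcal M$ be the average of the $m$ letters in the group ring. Property (T) gives $\kappa\in(0,1)$ such that $\langle\mathcal Mv,v\rangle\le\kappa\|v\|^2$ in every unitary representation of $G^*$ without nonzero invariant vectors. This applies to $\ell^2$ of any infinite quotient. There $|\langle\mathcal Mv,v\rangle|\le\langle\mathcal M|v|,|v|\rangle$, so $\|\mathcal M\|\le\kappa$, which gives (K). Finally, (K) passes from a quotient of a group to the group itself. ∎

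From now on $\Gamma=\Theta_n^{(j)}$ for a $(d,C)$-sequence $(\Theta_n)$, and $g=\operatorname{girth}\Gamma$. Thus
$$g=j\operatorname{girth}\Theta_n,\qquad \operatorname{diam}\Gamma\le(C+1)g.$$
The abbreviation *a.a.s.* means with probability tending to $1$ as $n\to\infty$, all other data being fixed. Call a group *suitable* if it is non-elementary, torsion-free and hyperbolic, and satisfies (K).

**Proposition 3** (the inductive step [Gr, AD]; proved in the appendix). *There are $\theta,\gamma>0$, depending only on $m,\kappa,C$, such that for all $d$ and $\eta>0$ there is $j_0=j_0(m,\kappa,C,d,\eta)$ with the following property. If $j\ge j_0$ and $P$ is suitable, then a.a.s.:*

*(M1) $P/\Gamma$ is non-elementary, torsion-free and hyperbolic.*

*(M2) $P\to P/\Gamma$ is injective on the ball of radius $\theta g$.*

*(M3) $d_{P/\Gamma}(f(x),f(y))\ge\gamma\,(d_\Gamma(x,y)-\eta g)$ for all vertices $x,y$ of $\Gamma$.*

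## 3. Detours from shortest cycles

Given $\theta,\gamma>0$, put
$$\beta=\min\Big\{\theta,\ \frac1{8\log_2(d+1)}\Big\}\le\frac1{16}.$$

**Proposition 4.** *For every $j\ge1$ there is $\varepsilon=\varepsilon(m,\kappa,\beta,\gamma,j)>0$ such that, for every group $P$ satisfying (K), the random labelling of $\Gamma$ a.a.s. has the following property.*

> **(D)** *Let $Q$ be any infinite quotient of $P/\Gamma$ such that $P\to Q$ is injective on the ball of radius $\theta g$ and*
> $$d_Q(f(x),f(y))\ge\gamma\,(d_\Gamma(x,y)-\beta g/2)\quad\text{for all vertices }x,y.\tag{1}$$
> *Then $\operatorname{Div}_Q(\varepsilon g)\le(2C+3)g$.*

*Proof.* Choose $\alpha\in(0,\beta/2]$, and then $\varepsilon>0$, so small that
$$m^{2\alpha}\le2^{1/(8j)},\qquad 4\varepsilon\le\min\{\alpha,\gamma\beta\},\qquad (m+1)^{2\varepsilon}\kappa^{\alpha/2}<1.$$
We use three lengths:
$$t=2\varepsilon g,\qquad R=\lceil\alpha g\rceil,\qquad L=\lfloor\beta g\rfloor.$$
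Throughout, $g$ is large. In particular $2t\le R\le L$.

**Step 1. Choose the cycles.** Let $\Theta_n$ have $N$ vertices and girth $g_0=g/j$. Non-backtracking paths of length $\lfloor(g_0-1)/2\rfloor$ from a given vertex have distinct endpoints, so $N\ge2^{g_0/2-1}$. At least $N/2$ edges lie outside a spanning tree, and each of them lies on a simple cycle. Hence at least $N/d$ vertices lie on simple cycles.

Among these vertices choose a maximal family $o_1,\dots,o_M$ with pairwise distances greater than $2\beta g_0$ in $\Theta_n$. A ball of that radius has at most $(d+1)^{2\beta g_0}\le2^{g_0/4}$ vertices. Therefore
$$M\ge 2^{g/(4j)}/(2d).\tag{2}$$

Let $Z_i$ be a shortest simple cycle of $\Gamma$ through $o_i$. It is a standard fact that $Z_i$ is isometrically embedded. Indeed, suppose not, and take vertices $x,y\in Z_i$ with $d_\Gamma(x,y)<d_{Z_i}(x,y)$ and $d_\Gamma(x,y)$ minimal. By minimality, a geodesic from $x$ to $y$ meets $Z_i$ only at its ends. Together with an arc of $Z_i$ from $x$ to $y$ containing $o_i$, it forms a shorter simple cycle through $o_i$, a contradiction. In particular,
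$$g\le\operatorname{length}Z_i\le2\operatorname{diam}\Gamma+1\le2(C+1)g+1.$$

Let $U_i$ and $V_i$ be the labels of the two arcs of $Z_i$ of length $L$ that start at $o_i$. These $2M$ arcs are edge-disjoint, because $2L<g$ and the $o_i$ are more than $2L$ apart in $\Gamma$. So *the $2M$ words $U_i,V_i$ are independent and uniform.*

**Step 2. The probability estimate.** Let $\mathcal W$ be the set of words of length $R$ that are geodesic in $P$. An *escape* for $u\in\mathcal W$ is a word of length $L$ that begins with $u$ and whose prefixes $w$ of length at least $R$ all satisfy $|w|_P>t$. We claim that a.a.s.
$$\text{for all }u,v\in\mathcal W\text{ there is }i\text{ such that }U_i\text{ is an escape for }u\text{ and }V_i\text{ is an escape for }v.\tag{3}$$

A uniform word of length $L$ begins with $u$ with probability $m^{-R}$. Condition on this. Its prefix $w$ of length $R+s$ can satisfy $|w|_P\le t$ only if $s\ge R-t\ge\alpha g/2$. By (K), the word fails to be an escape with conditional probability at most
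$$\sum_{s\ge\alpha g/2}(m+1)^t\kappa^s\le\frac{\big((m+1)^{2\varepsilon}\kappa^{\alpha/2}\big)^g}{1-\kappa}\le\frac12 .$$
So each index $i$ works for a given pair $(u,v)$ with probability at least $m^{-2R}/4$, independently of the other indices. There are at most $m^{2R}$ pairs. Hence (3) fails with probability at most
$$m^{2R}\exp\big(-Mm^{-2R}/4\big).$$
This tends to $0$ by (2), because $m^{2R}\le m^2\,2^{g/(8j)}$.

The rest of the proof is deterministic. Assume (3), and let $Q$ be as in (D).

**Step 3. Go round the cycle.** Let $a',b',c\in Q$ satisfy $d_Q(c,a')=d_Q(c,b')=R$. We join $a'$ to $b'$ by a path of length at most $2(C+1)g+1$ that stays at distance greater than $t$ from $c$.

Let $u$ and $v$ label geodesics from $c$ to $a'$ and to $b'$. They are geodesic in $Q$, hence also in $P$. Take $i$ as in (3), and normalise $f$ by $f(o_i)=c$. Delete from $Z_i$ the vertices at distance less than $R$ from $o_i$. Then $f$ maps the remaining arc to a path from $a'$ to $b'$ of the required length. Let $x$ be a vertex of this arc.

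- If $d_{Z_i}(o_i,x)\le L$, then $c^{-1}f(x)$ is represented by a prefix $w$ of $U_i$ or $V_i$ of length at least $R$. Since $L\le\theta g$, we get $d_Q(c,f(x))=|w|_Q=|w|_P>t$.
- Otherwise $d_\Gamma(o_i,x)=d_{Z_i}(o_i,x)>\beta g$, and (1) gives $d_Q(c,f(x))>\gamma\beta g/2\ge t$.

**Step 4. Arbitrary triples.** Let $a,b,c\in Q$ satisfy $d_Q(a,b)\le t$, and put $r=d_Q(c,\{a,b\})$. We join $a$ to $b$ by a path of length at most $4R+2(C+1)g+1$ that stays at distance at least $r/2$ from $c$.

If $r\ge t$, a geodesic will do. Suppose $r<t$. Then $a$ and $b$ are within $2t\le R$ of $c$. Since $Q$ is infinite, there is a bi-infinite geodesic through $a$. One of its two rays from $a$ stays at distance at least $r/2$ from $c$. Otherwise each ray has a point at distance less than $r/2$ from $c$. These two points are less than $r$ apart, yet each is more than $r/2$ from $a$, which is impossible on a geodesic.

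Follow this ray to a vertex $a'$ with $d_Q(c,a')=R$. This takes at most $2R$ steps. Construct $b'$ in the same way, and join $a'$ to $b'$ by Step 3. This gives the required path.

Finally, let $a,b,c$ be arbitrary points of the Cayley graph with $d_Q(a,b)\le\varepsilon g$, and put $r=d_Q(c,\{a,b\})$. Move each to a nearest vertex. Since $\varepsilon g+1\le t$, the above applies. Adding two segments of length at most $1/2$ gives a path from $a$ to $b$ at distance at least $(r-1)/2-1>r/2-2$ from $c$. Its length is at most $4R+2(C+1)g+2\le(2C+3)g$. ∎

## 4. Proof of Theorem 1

Take $G^*$ and $\kappa$ from Lemma 2, take $\theta$ and $\gamma$ from Proposition 3, and define $\beta$ as in Section 3. Decreasing $\eta$ strengthens (ii), so we may assume $\eta\le\beta/2$. Take $j_0$ from Proposition 3, fix $j\ge j_0$, and take $\varepsilon$ from Proposition 4. These constants have the stated dependencies.

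Call a labelling of $\Gamma$ *good for $P$* if (M1)–(M3) and (D) hold. For each suitable $P$, this happens a.a.s.

**Choice of $\Sigma$.** Suppose $\Sigma_1,\dots,\Sigma_{k-1}$ have been chosen, and write $\Sigma_I=\bigsqcup_{i\in I}\Sigma_i$. As $I\subseteq\{1,\dots,k-1\}$ and the labellings vary, only finitely many groups $G/\Sigma_I$ and $G^*/\Sigma_I$ arise. Choose $\Sigma_k$ so far along $(\Theta_n^{(j)})$ that, with probability at least $1-(1-p)2^{-k}$, its labelling is good for every suitable group in this finite list. For $k\ge2$, also require
$$\operatorname{girth}\Sigma_k\ge\operatorname{girth}\Sigma_{k-1}+1/\varepsilon,\qquad\theta\operatorname{girth}\Sigma_k\ge\operatorname{diam}\Sigma_{k-1}.$$

With probability at least $p$, these events occur for all $k$. Fix such a labelling. Then $G/\Sigma_I$ and $G^*/\Sigma_I$ are suitable for every finite $I$. To see this, add the elements of $I$ in increasing order. At each step, (M1) shows that both groups remain non-elementary, torsion-free and hyperbolic, and Lemma 2 then gives (K) for both.

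**Passage to the limit.** Let $\Omega$ be a subsequence of $\Sigma$. Put $Q=G/\Omega$, $P_0=G$ and $P_n=P_{n-1}/\Omega_n$. The labelling of $\Omega_n$ is good for $P_{n-1}$.

The girths increase, and every relation of $Q$ holds in some $P_k$. So (M2) implies that, for every $n$, the map $P_{n-1}\to Q$ is injective on the ball of radius $\theta g_n$. In particular, $P_n\to Q$ preserves word lengths up to $\theta g_{n+1}\ge\operatorname{diam}\Omega_n$. Hence (M3) passes from $P_n$ to $Q$, which proves (ii).

Since $\eta\le1/32$ and $\operatorname{diam}\Omega_n\ge(g_n-1)/2$, (ii) shows that $Q$ is infinite. Since $\eta\le\beta/2$, it also gives (1). Thus (D), for $P=P_{n-1}$ and $\Gamma=\Omega_n$, applies to $Q$ and proves (i). ∎

**Remark 5** (the statement in the arXiv version of [GS]). The right side of (ii) is printed there with $d(f_n(x),f_n(y))$ and $\operatorname{girth}\Theta_n$. These are misprints for $d(x,y)$ and $\operatorname{girth}\Omega_n$, which is how the inequality is used in that paper.

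The list of parameters of $j_0$ there also omits $d$, although the proof uses it. This dependence is necessary. Suppose $\Theta$ is $d$-regular with $N$ vertices and $d\ge2m^j$. In any labelling of $\Theta^{(j)}$, some word $w$ is read along at least $2N$ oriented edges of $\Theta$. Joining their tails to their heads gives a bipartite graph on two copies of $V(\Theta)$, and this graph contains a cycle. So $\Theta^{(j)}$ has an infinite non-backtracking path labelled $ww^{-1}ww^{-1}\cdots$. Then $f$ identifies two vertices at distance at least $g/2-2j$, which contradicts (ii) for $\eta<1/2$ and large $g$.

## Appendix. Proof of Proposition 3

This appendix concerns only the construction of the groups, and follows the strategy of [Gr, AD].

Let $P$ be a non-elementary torsion-free hyperbolic group whose Cayley graph $X$ is $\delta$-hyperbolic. Let $\Gamma$ be a finite connected labelled graph of girth $g<\infty$ and diameter at most $(C+1)g$. Let $\phi\colon\widetilde\Gamma\to X$ be the label-preserving map from the universal cover that sends a base vertex to $1$. Let $Y$ be its image, and let $H\le P$ be the image of $\pi_1\Gamma$. Write $Y^{+s}$ for the $s$-neighbourhood of $Y$.

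**Small cancellation theorem** ([Co, Theorem 7.10]; compare [AD, Theorem 3.10]). *For all $A\ge1$ and $C>0$ there are $B,\lambda,\theta,\gamma>0$ with the following property. In the situation above, suppose that $\max\{1,\delta\}\le\ell\le\lambda g$ and that*

*(a) $d_{\widetilde\Gamma}(x,y)\le A\,d_P(\phi(x),\phi(y))+A\ell$ for all vertices $x,y$;*

*(b) $\operatorname{diam}(Y^{+B\ell}\cap hY^{+B\ell})\le\lambda g$ for all $h\in P\setminus H$.*

*Then (M1) and (M2) hold, and $d_{P/\Gamma}(f(x),f(y))\ge\gamma\,(d_\Gamma(x,y)-B\ell)$ for all vertices $x,y$.*

We have suppressed Coulon's explicit constants. In his notation, (a) makes $Y$ quasiconvex with constant $O_A(\ell)$ and gives $g/A\le T(\mathcal Q)\le g$ for the minimal translation length. Condition (b) bounds the overlap $\Delta'(\mathcal Q)$. His hypotheses ask that $\delta$, the quasiconvexity constant and $\Delta'(\mathcal Q)$ be small relative to $T(\mathcal Q)$.

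We also use the following textbook facts.

- In a hyperbolic space, a local quasi-geodesic with large enough locality scale is a global quasi-geodesic, and lies at bounded Hausdorff distance from a geodesic. All constants depend only on the hyperbolicity constant and the local quasi-geodesic constants [CDP, Chapter 3].
- Centralisers of nontrivial elements of $P$ are infinite cyclic, so square roots in $P$ are unique. Moreover, there is $c_P>0$ with $|x^k|_P\ge c_P|k|$ for all $x\ne1$ and $k\in\mathbb Z$ [BH, III.Γ.3].

Now let $P$ be suitable and let $\Gamma=\Theta_n^{(j)}$. Constants in $O(\cdot)$ depend only on $m,\kappa,C$. Put $\ell=\xi g$, where $\xi>0$ is sufficiently small in terms of $m,\kappa,C,\eta$. For large $n$ we have $\ell\ge\max\{1,\delta\}$. Write $\bar\sigma\in P$ for the element labelling a path $\sigma$.

The graph $\Gamma$ has at most $jd(d+1)^{Cg/j}$ vertices. Each starts at most $(g+1)d^{g/j+2}$ non-backtracking paths of length at most $g$. Choose $j_0>(C+1)\log(d+1)/\xi$. For $j\ge j_0$ and large $n$, there are then at most $e^\ell$ such paths in all.

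**Condition (a).** Choose $A_0\ge1$ with $\kappa^{A_0}\le1/(m+1)$. A non-backtracking path $\sigma$ of length $s<g$ is simple, so (K) gives
$$\Pr\big(|\bar\sigma|_P\le s/A_0-\ell\big)\le(m+1)^{s/A_0-\ell}\kappa^s\le(m+1)^{-\ell}.$$
Since $m+1>e$, a.a.s. all these paths satisfy $s\le A_0|\bar\sigma|_P+A_0\ell$.

Rescale the metrics by $1/\ell$. Then $X$ is $1$-hyperbolic, and $\phi$ sends geodesics to $1/(2\xi)$-local quasi-geodesics whose constants depend only on $A_0$. For small $\xi$, the first fact above gives (a) with $A=A(A_0)$. It also shows that, in the original metric, $\phi$ sends each geodesic to a path at Hausdorff distance $O(\ell)$ from a geodesic.

Take $B,\lambda,\theta,\gamma$ from the small cancellation theorem, and put $\mu=\min\{\lambda/2,1/(4A)\}$.

**Condition (b).** Suppose $\operatorname{diam}(Y^{+B\ell}\cap hY^{+B\ell})>\lambda g$. We show that $h\in H$, outside an event that does not depend on $h$ and whose probability tends to $0$.

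There are geodesics $[x,x']$ and $[y,y']$ in $\widetilde\Gamma$, the first of length at least $\lambda g-O(\ell)$, such that $\phi(x)$ and $\phi(x')$ are $O(\ell)$-close to $h\phi(y)$ and $h\phi(y')$ respectively. Quadrilaterals in $X$ are thin, so $\phi[x,x']$ lies $O(\ell)$-close to $h\phi[y,y']$. We may therefore shorten both geodesics, keeping the images of their ends $O(\ell)$-close, so that the first has length $\lceil\mu g\rceil$. By (a), the second then has length at most $g/4+O(\ell)$.

Their projections to $\Gamma$ are simple paths $\sigma,\tau$ of total length less than $g$. With $u=\phi(x)^{-1}h\phi(y)$ and $v=(h\phi(y'))^{-1}\phi(x')$ we have
$$\bar\sigma=u\bar\tau v,\qquad|u|_P,|v|_P=O(\ell).\tag{4}$$

There are $e^{O(\ell)}$ possible quadruples $(\sigma,\tau,u,v)$. Fix one, and suppose that one of the two paths has a subpath of length $s$ sharing no edge with the other. Given all labels outside that subpath, (4) determines the element labelling it. So (4) has probability at most $\kappa^s$. By a union bound, a.a.s. all such subpaths have length $O(\ell)$ in every instance of (4).

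The union $\sigma\cup\tau$ contains no cycle, so $\sigma\cap\tau$ is connected. Hence $\sigma=\sigma_1\zeta\sigma_2$ and $\tau=\tau_1\zeta^{\pm1}\tau_2$, where the $\sigma_i$ and $\tau_i$ have length $O(\ell)$, and $\zeta$ has length between $\mu g/2$ and $g/2$. Equation (4) becomes
$$\bar\zeta=u'\bar\zeta^{\pm1}v',\qquad u'=\bar\sigma_1^{-1}u\bar\tau_1,\qquad|u'|_P,|v'|_P=O(\ell).\tag{5}$$
For fixed $u'$ and $v'$, we count the possible values of $\bar\zeta$.

- With the minus sign, $(\bar\zeta v'^{-1})^2=u'v'^{-1}$. So there is at most one value.
- With the plus sign and $u'\ne1$, any two values differ by an element of the centraliser of $u'$ of length at most $g$. So there are at most $2g/c_P+1$ values, which is at most $e^\ell$ for large $n$.

By (K) and a union bound over $(\zeta,u',v')$, the probability that either case occurs is at most $e^{O(\ell)}\kappa^{\mu g/2}$. This tends to $0$ if $\xi$ is small.

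So a.a.s. every instance of (5) has the plus sign and $u'=1$. Let $x_0\in[x,x']$ and $y_0\in[y,y']$ be the vertices above the initial vertex of $\zeta$. Then $1=u'=\phi(x_0)^{-1}h\phi(y_0)$, so $h=\phi(x_0)\phi(y_0)^{-1}$. This element lies in $H$, because $x_0$ and $y_0$ project to the same vertex of $\Gamma$. This proves (b).

Taking also $\xi\le\min\{\lambda,\eta/B\}$, the small cancellation theorem gives (M1)–(M3). ∎
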